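\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Gap probability of long-range Gaussian processes]{Exact asymptotics of the gap probability for long-range stationary Gaussian processes}
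\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that a smooth stationary Gaussian process has no zero in a long interval, when its correlations decay like $x^{-\alpha}$ with $0<\alpha<1$. Our main result determines this probability up to a factor $1+o(1)$ for every such $\alpha$; previously only the leading term of its logarithm was known. The answer consists of a convex variational problem and a regularised Fredholm determinant. We deduce that, for positively correlated processes, the largest gap between zeros has Gumbel fluctuations under an affine rescaling. This confirms one prediction of Feng and Muirhead, and corrects another. The main step is a local density approximation for the cost of staying above a wall, which has vanishing additive error although the cost itself grows polynomially.
\end{abstract}

\maketitle

\section{Introduction}

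Let $f$ be a smooth centred stationary Gaussian process (SGP) on $\R$ with covariance kernel $K$, and consider the \emph{gap probability}
\[ G(r):=\P[f\text{ has no zero in }[0,r]]=2\,\P[f\ge 0\text{ on }[0,r]]. \]
Its decay as $r\to\infty$ is the persistence problem of Rice and Slepian \cite{sle62}. It also governs the spacings between zeros, since $-G'(r)$ is the intensity of gaps longer than $r$.

\smallskip
The general theory of $G$ is on the logarithmic scale. For integrable correlations, $-\log G(r)$ is asymptotically linear under mild conditions \cite{ffm25}. In the \emph{long-range} regime $K(x)\sim c_0x^{-\alpha}$, $0<\alpha<1$, the process avoids zero by rising to a height of order $\sqrt{\log r}$. Here Newell and Rosenblatt \cite{nr62} found $-\log G(r)$ up to a logarithmic factor, and Dembo and Mukherjee \cite{dm17} up to a constant factor. Recently Feldheim, Feldheim and Muirhead \cite{ffm26} proved that $-\log G(r)\sim\zeta r^\alpha\log r$, which extends the result of \cite{bdz95} on the Gaussian free field. For the free field there are further results: the order of the second term in the plane \cite{flw26}, and, in dimensions $d\ge3$, the leading rate for a wall placed near the repulsion height \cite{ls26}. All of these leave a diverging error in the exponent.

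\smallskip
The largest gap between zeros depends on much finer information. Feng and Muirhead \cite{fm26} showed that the largest gaps obey a Poisson approximation once their lengths are transformed by the function $\theta(r):=-\log(-G'(r))$. To obtain a limit law for the lengths themselves one needs to know $\theta$ up to an additive $o(1)$. They suggested that $\theta(r)=\zeta r^\alpha\log r+o(1)$ in the long-range regime, observed that this would give a Gumbel law, and left both statements open.

\smallskip
In this paper we compute $-\log G(r)$ and $\theta(r)$ up to $o(1)$ throughout the long-range regime. The Gumbel law holds, with the predicted scale. The suggested formula for $\theta$ does not hold in general.

\subsection{Main results}
We normalise $K(0)=1$ and assume that, for some $\alpha\in(0,1)$ and $c_0>0$,
\[ \text{(LR)}\qquad K(x)\sim c_0x^{-\alpha}\ \text{ as }x\to\infty,\qquad |K^{(j)}(x)|\le C_j(1+|x|)^{-\alpha-j}\ \text{ for all }j\ge0 . \]
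The basic example is the Cauchy kernel $(1+x^2)^{-\alpha/2}$. We do not assume that $K\ge0$. Let $\rho(\lambda)=\int K(x)e^{-i\lambda x}dx$ be the spectral density, and $H$ the reproducing kernel Hilbert space of $f$.

\smallskip
Define the \emph{wall free energy} at height $h\in\R$ by
\begin{equation}\label{e:s}
s(h):=\lim_{T\to\infty}\frac{\Gamma_T(h)}{T},\qquad \Gamma_T(h):=\sup_{u\in H}\Big\{-\log\P\big[f+u\ge-h\text{ on }[0,T]\big]-\tfrac12\|u\|_H^2\Big\}.
\end{equation}
This is the cost per unit length of keeping $f$ above $-h$ without changing its mean. We show in Section \ref{ss:free} that the limit exists, and that $s$ is convex, non-increasing, and finite on $(0,\infty)$. Its first approximation is Rice's intensity of downcrossings,
\[ s_0(h):=\beta e^{-h^2/2}\quad(h\ge1),\qquad\beta:=\sqrt{-K''(0)}/(2\pi), \]
which we extend to $h<1$ by its tangent line, so that $s_0$ is convex and $C^2$. Set
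\[ \cS(r):=\inf_{m\in H}\Big\{\tfrac12\|m\|_H^2+\int_0^rs(m(x))\,dx\Big\}, \]
and define $\cS_0(r)$ in the same way with $s_0$ in place of $s$. Let $m_r$ be the unique minimiser for $\cS_0(r)$, put $w_r=s_0''(m_r)$, and define
\[ \cD(r):=\frac12\log\det\big(1+w_r^{1/2}Kw_r^{1/2}\big)-\frac1{4\pi}\int_0^r\!\int_\R\log\big(1+w_r(x)\rho(\lambda)\big)\,d\lambda\,dx, \]
where $K$ acts by convolution on $L^2[0,r]$. Thus $\cD$ is a log-determinant minus its Szeg\H{o} approximation. Finally, let $p(x)=Z_\alpha^{-1}(x(1-x))^{(\alpha-1)/2}$, with $Z_\alpha$ chosen to make $p$ a probability density on $[0,1]$, and set
\[ \fc:=\frac{Z_\alpha\cos(\pi\alpha/2)}{\pi c_0},\qquad\zeta:=(1-\alpha)\fc,\qquad\omega(r):=\alpha\zeta r^{\alpha-1}\log r . \]

Our main result is the following:

\begin{theorem}\label{t:main}
Suppose (LR) holds. Then there is a $c>0$ such that, as $r\to\infty$,
\begin{equation}\label{e:main}
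G(r)=2\exp\big(-\cS(r)-\cD(r)+O(r^{-c})\big).
\end{equation}
Moreover, for every $x\in\R$,
\begin{equation}\label{e:ratio}
-G'\big(r+x/\omega(r)\big)\sim e^{-x}\,\omega(r)\,G(r).
\end{equation}
In particular $\theta(r)=\cS(r)+\cD(r)-\log(2\omega(r))+o(1)$.
\end{theorem}

The function $s$ plays the part that the persistence exponent plays for short-range processes, and we do not expect a closed form for it. However it is only needed at large heights. There it is given, to the accuracy that \eqref{e:main} requires, by a finite cumulant expansion (Proposition \ref{p:finite}). Up to a polynomially small relative error the exponent in \eqref{e:main} involves only $s_0$:

\begin{proposition}\label{p:exp}
Suppose (LR) holds. There is a $c>0$ such that:
\begin{enumerate}
\item $s(h)=s_0(h)(1+O(e^{-ch^2}))$ as $h\to\infty$.
\item $\cS(r)=\cS_0(r)+O(r^{\alpha-c})$ and $|\cD(r)|\le r^{o(1)}$.
\item $\cS_0(r)\sim\zeta r^\alpha\log r$. If also $x^\alpha K(x)=c_0+o(1/\log x)$, then
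\[ \cS_0(r)=\zeta r^\alpha\log r+\zeta_1r^\alpha+o(r^\alpha),\qquad\zeta_1:=\fc\Big(1+\log\frac\beta\fc-\int_0^1p\log p\Big). \]
\end{enumerate}
\end{proposition}

Under the last hypothesis, $-\log G(r)$ and $\theta(r)$ therefore both equal $\zeta r^\alpha\log r+\zeta_1r^\alpha+o(r^\alpha)$, so the prediction \cite[(1.8)]{fm26} fails whenever $\zeta_1\ne0$. For the Cauchy kernel with $\alpha=1/2$ we have $e\beta<0.31$ and $\fc>0.38$, and hence $\zeta_1<0$. (The first expression for $\zeta$ in \cite[Proposition 1.3]{fm26} is $2^\alpha$ times ours; it is the value for an interval of length $2r$.)

\smallskip
Let $(z_i)$ be the zeros of $f$ in increasing order, and $\mathcal L_R=\max\{z_{i+1}-z_i:z_i\in[0,R]\}$. Combining Theorem \ref{t:main} with the Poisson approximation of \cite{fm26} gives the law of the largest gaps:

\begin{corollary}\label{c:gumbel}
Suppose (LR) holds and $K>0$. Let $a_R\to\infty$ satisfy
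\[ \cS(a_R)+\cD(a_R)-\log(2\omega(a_R))=\log R+o(1), \]
and let $b_R=\alpha^{1-1/\alpha}\zeta^{1/\alpha}(\log\log R)^{1/\alpha}(\log R)^{1-1/\alpha}$. Then the points $(z_i/R,\,b_R(z_{i+1}-z_i-a_R))$, $z_i\in[0,R]$, converge to a Poisson process on $[0,1]\times(-\infty,\infty]$ with intensity $dx\otimes e^{-y}dy$. In particular
\[ \P\big[b_R(\mathcal L_R-a_R)\le y\big]\to\exp(-e^{-y}),\qquad y\in\R. \]
\end{corollary}

\subsection{Sketch of proof and outline of the paper}
Conditioned to be positive on $[0,r]$, the process rises to a height at which it would otherwise make about $r^\alpha$ excursions below zero. These excursions form a dilute gas, of density roughly $n=r^{\alpha-1}$, with a non-integrable interaction. We need its free energy to within $o(1)$.

\smallskip
The effect of the correlations on scales up to $t$ is measured by $nt^{1-\alpha}$, which is small until $t$ is nearly $r$. So we split $f$ at the scale $\ell=r^{1-\eta}$, for a small $\eta>0$. In Section \ref{s:lda} we integrate out the scales below $\ell$, by a cluster expansion followed by a flow in the scale. The resulting cost is far from local. The key point is that its Legendre transform, which expresses the cost in terms of the mean of the conditioned process, \emph{is} local up to $o(1)$. Indeed scale $t$ contributes a term of density $nt^{-\alpha}$ and range $t$, so freezing the mean profile in that term costs only $nt^{1-\alpha}$ times the total variation of the profile. None of the local terms has to be computed, which is why the argument works for all $\alpha<1$ at once.

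\smallskip
In Section \ref{s:main} we treat the scales above $\ell$ by Laplace's method. We do this twice: on a long circle, to relate the local cost to $s$, and on $[0,r]$. The circle produces the Szeg\H{o} term in $\cD$, and the interval produces the determinant. The required control of the optimal profile is proved in Section \ref{s:mf}. Section \ref{s:prelim} contains preliminaries, including the construction of $s$.

\smallskip
Several ingredients are adapted from elsewhere. Spectral decompositions and convexity are central to \cite{ffn21,ffm25,ffm26}. A variational problem that combines a Gaussian energy with the expected number of violations appears, at leading order and for the free field, in \cite{ls26}. The flow is that of Polchinski \cite{pol84}, our estimates on it follow the spirit of Brydges and Kennedy \cite{bk87}, and its Legendre transform is Wetterich's equation \cite{wet93}. The form of \eqref{e:main} is modelled on the Kac limit \cite{lp66} and the Debye--H\"uckel correction.

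\subsection{Remarks on the scope}
The proof needs the density $n$ to be polynomially small, and so it does not cover $\alpha\ge1$. We have not tried to minimise the smoothness in (LR), and we do not determine the precise growth of $\cD(r)$. The condition $K>0$ in Corollary \ref{c:gumbel} is inherited from \cite{fm26} and is used nowhere else.

\section{Preliminaries}\label{s:prelim}

\subsection{Conventions and Gaussian inequalities}
We write $X\lesssim Y$ if $|X|\le r^{o(1)}Y$ as $r\to\infty$, uniformly in the other variables. A quantity is \emph{negligible} if it is $O(r^{-A})$ for every $A$. Total variation is denoted by $\TV$, and kernels are identified with convolution operators. The \emph{periodisation} of an SGP with rapidly decaying covariance $F$ is the SGP on $\T=\R/T\Z$ with covariance $\sum_kF(\cdot+kT)$.

Besides the Borell--TIS inequality and Pr\'ekopa's theorem, we use two facts about a centred Gaussian measure $\gamma$ on $\R^d$. The Gaussian correlation inequality \cite{roy14} states that $\int F_1F_2\,d\gamma\ge\int F_1\,d\gamma\int F_2\,d\gamma$ for even log-concave $F_1,F_2$. Harg\'e's inequality \cite{har04} states that $\int F\,d\mu\le\int F\,d\gamma$ if $F$ is convex and $\mu$ is a centred probability measure with a log-concave density with respect to $\gamma$.

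The next lemma will let us ignore all large field regions.

\begin{lemma}[Localisation]\label{l:loc}
Let $\mu$ be a finite log-concave measure and $\cB\ni0$ a closed convex set, both depending on $r$. Suppose that $\mu(\cB)\ge e^{-r^{B}}$ and $\mu((r^{B'}\cB)^c)\le e^{-2r^B}$ for some constants $B,B'>0$. If $\mu(\cB\setminus\frac12\cB)/\mu(\cB)$ is negligible, then so is $\mu(\cB^c)/\mu(\cB)$.
\end{lemma}
\begin{proof}
The function $t\mapsto\log\mu(t\cB)$ is concave. Its increment over $[1/2,1]$ is negligible, and hence so is its increment over $[1,r^{B'}]$.
\end{proof}

\subsection{Decomposition into scales}
By a dyadic decomposition of $K$, (LR) implies that $\rho$ is smooth away from $0$, that $|\rho^{(j)}(\lambda)|\le C_{j,A}|\lambda|^{\alpha-1-j}(1+|\lambda|)^{-A}$, and that $\rho(\lambda)\sim c|\lambda|^{\alpha-1}$ as $\lambda\to0$. Applying the Arzel\`a--Ascoli theorem to $t^\alpha K(t\,\cdot)$ also gives $xK'(x)\sim-\alpha K(x)$ as $x\to\infty$.

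Fix an even Schwartz function $e\ge0$ with $\int e=1$, such that $\hat e$ is supported in a subinterval of $(-1,1)$ on which $\rho\ge1$. Then $\rho\ge\hat e^2$ and $\sum_{j\in\Z}e(x-j)=1$. Fix a smooth even cutoff $\chi$, non-increasing on $\R_+$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $t\ge1$ let
\[ \rho_t(\lambda)=\rho(\lambda)(1-\chi(t\lambda))+\hat e(\lambda)^2\chi(t\lambda). \]
This increases with $t$, and $\rho_t(0)=1$. Let $K_t$ be the corresponding covariance and $Q_t=K-K_t$. The kernel $K_1$ is Schwartz, and rescaling the Fourier integral gives, for all $j$ and $A$,
\begin{equation}\label{e:dot}
|\partial_tK_t^{(j)}(x)|\le C_{j,A}\,t^{-1-\alpha-j}(1+|x|/t)^{-A}.
\end{equation}
Integrating in $t$,
\begin{equation}\label{e:ker}
|K_t^{(j)}(x)|\le C_{j,A}(1+|x|)^{-\alpha}(1+|x|/t)^{-A},\qquad|Q_t^{(j)}(x)|\le C_j(t+|x|)^{-\alpha-j}.
\end{equation}
In particular $\|K_t\|_1\le Ct^{1-\alpha}$ and $\|Q_t\|_\infty+\|Q_t'\|_1\le Ct^{-\alpha}$.

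\begin{lemma}[Finite range approximation]\label{l:fr}
Let $X$ be an SGP whose covariance satisfies $|F^{(j)}(x)|\le C_{j,A}(1+|x|/t)^{-A}$ for all $j,A$, and let $b\ge t^2\ge1$. There is an independent SGP $Y$ such that the covariance of $X+Y$ is supported in $[-b,b]$, and $\Var Y(0)+\Var Y'(0)=O(b^{-A})$ for every $A$. The same bound holds for the periodisations of $Y$ with $T\ge1$.
\end{lemma}
\begin{proof}
Let $k$ be the self-convolution of $(1-2|x|)_+^2$. It is supported in $[-1,1]$, and $\hat k\asymp(1+|\lambda|)^{-4}$. The tail $F_1=F\cdot(1-\chi(\cdot/b))$ satisfies $|\hat F_1|\le\delta\hat k$, where $\delta=O(b^{-A})$ for every $A$. Take $Y$ with covariance $\delta k-F_1$.
\end{proof}

\subsection{The wall free energy}\label{ss:free}
Let $X$ be a centred Gaussian element of a separable Banach space, and $A$ a closed convex set. Define
\[ \Gamma[X\in A]:=\sup_\xi\big\{-\log\E[e^\xi\id_{X\in A}]\big\}=\sup_u\big\{-\log\P[X+u\in A]-\tfrac12\|u\|^2\big\}, \]
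where $\xi$ ranges over centred variables jointly Gaussian with $X$, and $u$ over the Cameron--Martin space. The first form shows that $\Gamma$ depends only on the event, and is monotone in it. Clearly $\Gamma\ge-\log\P$.

\begin{lemma}\label{l:gamma}
Let $A_1,A_2$ be events of the above form.
\begin{enumerate}
\item If $u=\E[X\mid X\in A]$, then $\Gamma[X+u\in A]=-\log\P[X\in A]-\frac12\|u\|^2$. In particular $\Gamma=-\log\P$ for symmetric events.
\item $\Gamma[A_1\cap A_2]\le\Gamma[A_1]+\Gamma[A_2]$, with equality if the events are determined by independent Gaussian elements.
\end{enumerate}
\end{lemma}

Inequality (2) is a variant of the correlation inequality for centred convex sets \cite{nt25}. The proof uses the doubling idea of \cite{nt25,mil25}; conditioning on a sum is used for a similar purpose in \cite{amm26}.

\begin{proof}
(1). The shift $-u$ gives the lower bound. For a linear functional $\xi$, the Cameron--Martin formula and Jensen's inequality give
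\[ \E[e^{\xi(X)}\id_{X+u\in A}]=\E[e^{\xi(X-u)+\langle u,X\rangle-\|u\|^2/2}\id_{X\in A}]\ge\P[X\in A]e^{\|u\|^2/2}. \]

(2). In the independent case the expectation factorises. For the inequality, let $Z$ be standard Gaussian in $\R^d$, and for log-concave $F:\R^d\to(0,1]$ put $\Pi(F)=\inf_a\E[e^{a\cdot Z}F(Z)]$. We claim that $\Pi(F_1F_2)\ge\Pi(F_1)\Pi(F_2)$.

Let $\Pi_N(F)$ be the expectation of $\prod_{i\le N}F(Z_i)$, where the $Z_i$ are independent copies of $Z$ conditioned to sum to zero. Since $F>0$ the infimum defining $\Pi(F)$ is attained, and the corresponding tilted density $q$ is centred and bounded. With $\gamma$ the density of $Z$, we have $\Pi_N(F)=\Pi(F)^Nq^{*N}(0)/\gamma^{*N}(0)$. So $\Pi_N(F)^{1/N}\to\Pi(F)$ by the local limit theorem. On the other hand, passing to the Haar basis shows that $\Pi_{2^k}(F)=(P_k\cdots P_1F)(0)$, where
\[ P_jF(x)=\E[F(x+2^{-j/2}Z)F(x-2^{-j/2}Z)]. \]
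Each $P_j$ is monotone and preserves log-concavity. The integrand is even and log-concave in $Z$, so $P_j(F_1F_2)\ge P_jF_1\cdot P_jF_2$ by the Gaussian correlation inequality. The claim follows.

Now fix $\xi$, and take an orthonormal basis of the Gaussian Hilbert space whose first element is proportional to $\xi$. Writing $A_i=\{X\in B_i\}$, apply the claim to the conditional expectations $F_i$ of $\exp(-k\operatorname{dist}(X,B_i))$ given the first $d$ basis elements. As $\Pi(F_i)\ge e^{-\Gamma[A_i]}$, we get $\E[e^\xi F_1F_2]\ge e^{-\Gamma[A_1]-\Gamma[A_2]}$. Let $d\to\infty$ and then $k\to\infty$.
\end{proof}

Hence $\Gamma_T(h)$ is subadditive and monotone in $T$. So the limit in \eqref{e:s} exists, and $s(h)\le\Gamma_T(h)/T$. It is finite for $h>0$ by comparison with the event $\{|f|\le h\}$, and convex by Pr\'ekopa's theorem.

Lemma \ref{l:gamma} also gives stability. Suppose that $X,Y$ are centred and jointly Gaussian on an interval or circle $I$, and that $\Var Y(x)+\Var Y'(x)\le\delta^3$ with $\delta$ small. Intersecting with the symmetric events that $|Y|\le\delta$ on unit intervals,
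\begin{equation}\label{e:stab}
\Gamma[X+Y\ge-h-\delta\text{ on }I]\le\Gamma[X\ge-h\text{ on }I]+(|I|+1)e^{-c/\delta}.
\end{equation}

For a function $F$ on $\R$ put $F^\flat(h)=\inf_v\{v^2/2+F(h+v)\}$. If $F$ is convex, or if $|F''|<1$, then
\begin{equation}\label{e:inv}
F(h)=\max_v\{F^\flat(h-v)-v^2/2\},\quad\text{and the maximum is attained at }v=-F'(h).
\end{equation}
In the convex case $F'$ denotes the right derivative.

\begin{lemma}[Finite volume]\label{l:fv}
Let $t$ be large, $T\ge t^3$, $\delta=t^{-\alpha/4}$ and $h\ge2$. Then
\begin{equation}\label{e:fv1}
\Gamma_T(h+\delta)\le(T+t^2)(s(h)+e^{-t^c}).
\end{equation}
Moreover, the periodisation $X$ of the SGP with covariance $K_t$ satisfies
\begin{equation}\label{e:fv2}
-T^{-1}\log\P[X\ge-h\text{ on }\T]=s^\flat(h)+O\big(\delta s(h-1)+t^2/T+e^{-t^c}\big).
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma \ref{l:fr} to $K_t$ with $b=t^2$. We obtain an SGP $\tilde f$ of range $b$, coupled with $f$ so that the difference and its derivative have variance $O(t^{-\alpha})$. Define $\tilde\Gamma_T$ and $\tilde s$ from $\tilde f$. Intervals at distance $b$ are independent, so Lemma \ref{l:gamma} gives
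\[ T\tilde s(h)\le\tilde\Gamma_T(h)\le(T+b)\tilde s(h). \]
By \eqref{e:stab}, $s(h+\delta/2)-e^{-t^c}\le\tilde s(h)\le s(h-\delta/2)+e^{-t^c}$, and a further use of \eqref{e:stab} yields \eqref{e:fv1}.

The periodisation of $\tilde f$ has the law of $\tilde f$ on arcs of length $T-b$. Its cost $\Gamma$ on $\T$ thus lies between $\tilde\Gamma_{T-b}(h)$ and $2\tilde\Gamma_{T/2}(h)$. By convexity $|s'|\le2s(h-1)$ on $[h-\frac12,\infty)$. Together with \eqref{e:stab}, this shows that $T^{-1}\Gamma[X\ge-h]$ equals $s(h)$ up to the error in \eqref{e:fv2}. Finally, $\E[X\mid X\ge-h]$ is constant by symmetry, and a constant $v$ has squared norm $Tv^2$ because $\rho_t(0)=1$. By the definition of $\Gamma$ and Lemma \ref{l:gamma}(1),
\[ -\log\P[X\ge-h]=\min_v\{Tv^2/2+\Gamma[X\ge-h-v]\}. \]
By monotonicity only $v\ge0$ matters, and \eqref{e:fv2} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exp}(1)]
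Let $t=e^{\eps h^2}$ with $\eps$ small, $T=\lceil t^3\rceil$, and $q=\P[\min_{[0,T]}f<-h]$. By Rice's formula, $q\le Ts_0(h)+e^{-h^2/2}$. The number of downcrossings of $-h$ in $[0,2]$ has second factorial moment $O(e^{-(1+c)h^2/2})$; see \cite{pit81} or \cite[Chapter 4]{aw09}. The probability that two given non-adjacent unit intervals both contain a downcrossing obeys the same bound, by the Borell--TIS inequality for $f(x)+f(y)$, since $\sup_{|x|\ge1}K(x)<1$. So Bonferroni's inequality gives $q=Ts_0(h)(1+O(e^{-ch^2}))$.

Now $\Gamma_T(h)\ge q$. On the other hand, the mean of $f$ given that $\min_{[0,T]}f\ge-h$ is bounded by $2\sqrt q$, by the Cauchy--Schwarz inequality. Hence $\Gamma_T(h+2\sqrt q)\le-\log(1-q)$ by Lemma \ref{l:gamma}(1). We conclude from $s\le\Gamma_T/T$ and \eqref{e:fv1}, as both shifts of the level are $O(e^{-ch^2})$.
\end{proof}

\section{The optimal profile}\label{s:mf}

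From now on we write
\[ n:=r^{\alpha-1},\qquad h_r:=\sqrt{2(1-\alpha)\log r}. \]
On $[h_r-C,\infty)$, for any constant $C$, the function $s_0$ and its derivatives are $\lesssim n$, and so are $s$ and $s'$. In this section $I=[0,r]$.

\begin{proposition}\label{p:prof}
For large $r$ we have $h_r-1\le m_r\lesssim1$ on $I$. Moreover $s_0(m_r(r))\sim\omega(r)$, and Proposition \ref{p:exp}(3) holds.
\end{proposition}
\begin{proof}
\emph{Upper bound on $\cS_0$.} Let $p_r(x)=\fc r^{\alpha-1}p(x/r)\id_I(x)$, which has mass $\fc r^\alpha$. This is the Riesz equilibrium density: $\int c_0|x-y|^{-\alpha}p_r(y)\,dy=1$ on $I$ \cite{lan72}. Thus $\eps_r:=\sup_I|Kp_r-1|$ tends to zero. It is $o(1/\log r)$ under the extra hypothesis of Proposition \ref{p:exp}(3), because the region $|x-y|\le\sqrt r$ contributes $O(r^{-c})$.

Define $h_0$ by $s_0(h_0)=\fc r^{\alpha-1}$. Let $V$ be a real Schwartz function with compactly supported Fourier transform, so that $\|V(\cdot/r)\|_H^2=O(r^\alpha)$. The trial function $h_0(1-\eps_r)^{-1}Kp_r+V(\cdot/r)/h_0$ gives
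\[ \cS_0(r)\le\fc r^\alpha\Big(\frac{h_0^2}2(1+O(\eps_r))+\int_0^1(pV+e^{-V})+o(1)\Big). \]
The infimum of the integral over $V$ is $1-\int p\log p$. This proves the upper bounds in Proposition \ref{p:exp}(3).

\smallskip
\emph{Height.} For $z\in[0,1]$ let $m$ be the minimiser with $zs_0$ in place of $s_0$. Then $m=K\nu$, where $\nu=-zs_0'(m)\id_I\ge0$. Write $S(x)=zs_0(m(x))$ and $N=\max\nu$. On $I$ we have $S'=-\nu m'$. Since $K'$ is odd, integration gives
\begin{equation}\label{e:force}
S(x)=S(0)+\int_0^x\!\int_x^r\nu(y)\nu(y')K'(y'-y)\,dy'\,dy .
\end{equation}
Integrating once more,
\begin{equation}\label{e:poh}
rS(0)=\int_IS-\frac12\iint\nu(y)\nu(y')(y'-y)K'(y'-y)\,dy'\,dy .
\end{equation}
As $K'(x)<0$ for large $x$, \eqref{e:force} implies $\max S\le S(0)+CN^2$. We also have $-xK'(x)\le CK(x)+C\id_{|x|\le C}$, and $\frac12\langle\nu,K\nu\rangle+\int_IS\le\cS_0(r)\le Cr^\alpha\log r$. So \eqref{e:poh} implies $S(0)\le Cn\log r+CN^2$. Using $|s_0'|\le3\sqrt{\log r}\,s_0+r^{-2}$, we obtain
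\[ N\le C(\log r)^{3/2}(n+N^2). \]
By strong convexity $N$ is continuous in $z$, and it vanishes at $z=0$. Hence $N\le Cn(\log r)^{3/2}$ at $z=1$. This gives $m_r\ge h_r-1$ on $I$, and $m_r\le CNr^{1-\alpha}\lesssim1$.

\smallskip
\emph{Lower bound on $\cS_0$.} Write $m_r(rx)=h_0+y(x)/h_0$, so that $y\ge-h_0^2$. From $\frac12\|m_r\|_H^2\ge h_0\langle m_r,p_r\rangle-\frac12h_0^2\langle p_r,Kp_r\rangle$ we get
\[ \cS_0(r)\ge\fc r^\alpha\Big(\frac{h_0^2}2(1-\eps_r)+\int_0^1\inf_{y\ge-h_0^2}\big\{p(x)y+e^{-y-y^2/(2h_0^2)}\big\}\,dx\Big). \]
The exponential is at least $e^{|y|/2}$ for $-h_0^2\le y\le0$. So the infimum is at least $-Cp\log(2+p)$, and it converges to $p-p\log p$. Fatou's lemma completes the proof of Proposition \ref{p:exp}(3).

\smallskip
\emph{Endpoint.} Take $z=1$. Then $\int_IS=\int\nu/m_r\le C\|m_r\|_H^2/\log r$. As $xK'(x)\sim-\alpha K(x)$, \eqref{e:poh} gives $rS(0)=(\alpha+o(1))\cS_0(r)+O(rN^2)$, and the last term is $o(r^\alpha)$. Finally $S(r)=S(0)$ by symmetry.
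\end{proof}

\begin{lemma}[Stability]\label{l:stab}
Fix $c_1>0$. Let $\sigma:\R\to\R$ satisfy $\sigma^{(k)}\lesssim n$ for $k\le3$, and $(\sigma-s_0)^{(k)}\lesssim nr^{-2c_1}$ on $[h_r-7,\infty)$ for $k\le2$. Then there is an $m\in H$ such that
\[ m=K\nu,\qquad\nu=-\sigma'(m)\id_I,\qquad\sup_I|m-m_r|\le r^{-c_1}. \]
Both $m$ and $m_r$ have total variation $\lesssim1$ on $I$.
\end{lemma}
\begin{proof}
Write $w=w_r$. By \eqref{e:ker} we can choose $t=r^{1-o(1)}$ such that $\|K_t\|_1$ times the supremum of $w$, or of $|\sigma''|$, is at most $1/2$.

Suppose that $z+Kwz=g$ on $I$. Testing against $wz$ gives $\|w^{1/2}z\|_2\le\|w^{1/2}g\|_2$, and so $\|wz\|_1\lesssim nr\|g\|_\infty$. Splitting $K=K_t+Q_t$,
\[ \|z\|_\infty\le\|g\|_\infty+\tfrac12\|z\|_\infty+Ct^{-\alpha}\|wz\|_1 . \]
As $Kw$ is compact, it follows that $1+Kw$ is invertible on $L^\infty(I)$, with inverse of norm $\lesssim1$. The norm of $K$ on $L^\infty(I)$ is $O(1/n)$. Therefore
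\[ z\mapsto-(1+Kw)^{-1}K\big[\sigma'(m_r+z)-s_0'(m_r)-wz\big] \]
is a contraction of the ball of radius $r^{-c_1}$. Its fixed point gives $m=m_r+z$.

For the variation, the same splitting gives $\TV_I(m)\le\|K_t\|_1\TV(\nu)+\|Q_t'\|_1\|\nu\|_1$. Here $\TV(\nu)\le\|\sigma''\|_\infty\TV_I(m)+2\|\nu\|_\infty$, and $\|Q_t'\|_1\|\nu\|_1\lesssim1$. Hence $\TV_I(m)\lesssim1$. The argument for $m_r$ is identical.
\end{proof}

\section{The local density approximation}\label{s:lda}

Fix $\eta\in(0,1/2]$, and set
\[ \ell=r^{1-\eta},\qquad\kappa=n\ell^{1-\alpha}=r^{-\eta(1-\alpha)},\qquad T=\lceil r^{40/\alpha}\rceil . \]
In this section $I$ is either an interval $[0,r']$ with $r'\le2r$, or the circle $\T$. Let $\psi$ be the SGP with covariance $K_\ell$, periodised in the second case, and let $\|\cdot\|_\ell$ be its Cameron--Martin norm. For $\phi:I\to\R$ define
\[ W(\phi)=-\log\P[\psi+\phi\ge0\text{ on }I]. \]

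\begin{proposition}[Local density approximation]\label{p:lda}
There is a smooth function $\sigma:\R\to\R$, depending on $r$ but not on $I$, with $\sigma^{(k)}\lesssim n$ for $k\le3$ and the following property. Let
\[ \cW(\phi)=\min_v\Big\{\tfrac12\|v\|_\ell^2+\int_I\sigma(\phi+v)\Big\}. \]
Then for every continuous $\phi:I\to[h_r-8,\infty)$,
\[ W(\phi)-\cW(\phi)\lesssim\kappa\,(1+\TV(\phi)). \]
\end{proposition}

Since $\|\sigma''\|_\infty\|K_\ell\|_1\lesssim\kappa$, the problem defining $\cW$ is strictly convex. Its minimiser is $v=K_\ell\nu$, where $\nu=-\sigma'(\phi+v)\id_I$.

\subsection{The shortest scales}
Let $t_0=(\log r)^{2/\alpha}$. For $t_0\le t\le\ell$ let $C_t$ be the kernel on $\Z_T=\Z/T\Z$ with Fourier multiplier $1+(\rho_t-\rho_{t_0})/\hat e^2$, $|\lambda|\le\pi$, the ratio being zero for $|\lambda|>1/t_0$. Then $C_{t_0}=\mathrm{Id}$ and $C_t\id=\id$. The derivative $\dot C_t$ is positive semi-definite, and it obeys the bound \eqref{e:dot} with $j=0$. Let $\varphi_t$ be a centred Gaussian vector with covariance $C_t-\mathrm{Id}$; its entries have variance $O((\log r)^{-2})$.

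For a periodic sequence $u$ put $\sE u=\sum_ju_je(\cdot-j)$. Comparing spectral densities, the periodisation of $\psi$ can be written as
\[ g+\sE(\xi+\varphi_\ell). \]
Here the three terms are independent, $\xi$ is a standard Gaussian vector, and $g$ is the periodisation of the SGP with spectral density $\rho_{t_0}-\hat e^2$.

The errors in Lemma \ref{l:fr} and the tails of $e$ decay faster than every power. So we can choose an integer $b=r^{o(1)}$, $b\ge t_0^2$, for which the following two replacements have negligible effect. We replace $g$ by a process $\tilde g$ of range $b$, using Lemma \ref{l:fr}. We replace $e$ by $e\chi(\cdot/b)$, divided by the sum of its integer translates, and call the resulting operator $\tilde\sE$. It preserves constants and positivity. Let $\tilde\psi=\tilde g+\tilde\sE(\xi+\varphi_\ell)$.

On an interval of length at most $T/2$, the process $\psi$ and its periodisation are also negligibly close, by Lemma \ref{l:fr} with range $\ell^2$. So in both cases we can couple $\psi$ and $\tilde\psi$ in such a way that
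\begin{equation}\label{e:couple}
\P\big[\sup_I|\psi-\tilde\psi|>\eps\big]\le e^{-T^2}\quad\text{for some negligible }\eps .
\end{equation}

Fix a smooth function $\vartheta\ge h_r-11$ whose derivatives are bounded uniformly in $r$, and which is the identity on $[h_r-10,\infty)$. For $u\in\R^{\Z_T}$ and $a\in[0,1]^{\Z_T}$ define
\[ V_{t_0}(u,a)=-\log\E\prod_{j\in\Z_T}(1-a_j\id_{E_j}),\qquad E_j=\Big\{\min_{[j,j+1]}\big(\tilde g+\tilde\sE(\xi+\vartheta(u))\big)<0\Big\}, \]
where $\vartheta$ acts coordinatewise. The variable $a$ specifies where the wall is present. For a rotation invariant function $V(u,a)$ put
\[ \|V\|_{k,t}=\sum_{j_2,\dots,j_k}\Big(1+\frac{\operatorname{diam}\{0,j_2,\dots,j_k\}}t\Big)\sup|\partial_0\partial_{j_2}\cdots\partial_{j_k}V| . \]
Each $\partial_j$ stands for $\partial_{u_j}$ or $\partial_{a_j}$, and the supremum is over these choices and over $(u,a)$.

\begin{lemma}\label{l:cluster}
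For every fixed $k\ge1$, $\|V_{t_0}\|_{k,1}\lesssim n$.
\end{lemma}
\begin{proof}
The Borell--TIS inequality gives $\P[E_j]\lesssim n$. Divide $\Z_T$ into blocks $J$ with lengths between $3b$ and $6b$, and let $F_J=1-\prod_{j\in J}(1-a_j\id_{E_j})$. Collections of blocks that are disjoint and not adjacent are independent. Expanding $\prod_J(1-F_J)$ therefore writes $e^{-V_{t_0}}$ as a polymer partition function. The polymers are arcs $X$ of blocks, two of them are compatible if they are disjoint and not adjacent, and the weight of an arc with $|X|$ blocks is
\[ z(X)=(-1)^{|X|}\,\E\prod_{J\in X}F_J . \]

This weight depends only on the $O(b|X|)$ variables within distance $b$ of $X$. The product, and each of its derivatives in $a$, is bounded by the indicator that some $E_j$ occurs in every block of $X$. Since $X$ contains $\lceil|X|/3\rceil$ independent blocks, that event has probability at most $(nr^{o(1)})^{\lceil|X|/3\rceil}$. By Gaussian integration by parts in $\xi$, derivatives in $u$ only insert polynomials in $\xi$, with bounded coefficients. Let
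\[ \|z\|=\sum_{i\le k}\frac1{i!}\sum\sup|\partial_{j_1}\cdots\partial_{j_i}z|, \]
the inner sum being over all lists of $i$ variables; this norm is submultiplicative. H\"older's inequality, with exponent arbitrarily close to one, gives
\begin{equation}\label{e:weight}
\bar z(X):=e^{|X|}\|z(X)\|\le(nr^{o(1)})^{\lceil|X|/3\rceil}.
\end{equation}

Hence the Koteck\'y--Preiss condition holds: the sum of $\bar z(X')e^{|X'|}$ over the $X'$ incompatible with $X$ is at most $|X|$. By \cite{kp86} and \cite[Theorem 1]{uel04},
\[ -V_{t_0}=\sum_{q\ge1}\sum_{X_1,\dots,X_q}\mathsf u(X_1,\dots,X_q)\prod_iz(X_i), \]
where the symmetric coefficients $\mathsf u$ vanish unless $\bigcup X_i$ is an arc, and
\[ \sum_{q\ge1}q\sum_{X_2,\dots,X_q}|\mathsf u(X_1,\dots,X_q)|\prod_{i\ge2}\bar z(X_i)\le e^{|X_1|}. \]
A term involves variables in a set of diameter at most $Cb\sum|X_i|\le Cb\prod e^{|X_i|}$. So $\|V_{t_0}\|_{k,1}$ is at most $Cb$ times the sum of $\bar z(X)e^{|X|}$ over the arcs within distance $b$ of the origin. By \eqref{e:weight} this is $\lesssim n$.
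\end{proof}

\subsection{The intermediate scales}
For $t_0\le t\le\ell$ define $V_t(u,a)=-\log\E\,e^{-V_{t_0}(u+\varphi_t,a)}$. This function is smooth, with bounded derivatives, and $V_t(u,0)=0$. With $\nabla$ the gradient in $u$, the heat equation for $e^{-V_t}$ reads
\begin{equation}\label{e:pol}
\partial_tV_t=\tfrac12\tr(\dot C_t\nabla^2V_t)-\tfrac12\langle\nabla V_t,\dot C_t\nabla V_t\rangle .
\end{equation}

\begin{lemma}\label{l:flow}
Fix $M\ge1$. Suppose that $\|V_{t_0}\|_{k,1}\le N$ for $k\le M$, where $N\ell^{1-\alpha}\to0$. Then, for large $r$, $\|V_t\|_{k,t}\le2N$ for all $k\le M$ and $t\le\ell$. In particular $\|V_t\|_{k,t}\lesssim n$ for every fixed $k$.
\end{lemma}
\begin{proof}
Let $\partial_S$ be a derivative of order $k\le M$. By \eqref{e:pol},
\[ \partial_\tau\partial_SV_\tau=\mathsf L_\tau\partial_SV_\tau-\frac12\sum_{S=S_1\sqcup S_2,\ S_i\ne\emptyset}\langle\nabla\partial_{S_1}V_\tau,\dot C_\tau\nabla\partial_{S_2}V_\tau\rangle, \]
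where $\mathsf L_\tau=\frac12\tr(\dot C_\tau\nabla^2)-\langle\dot C_\tau\nabla V_\tau,\nabla\rangle$ generates a diffusion. By the maximum principle, $\sup|\partial_SV_\tau|$ is at most its initial value plus the time integral of the supremum of the last sum. That sum involves only derivatives of order at most $k$.

Fix $t$ and let $N(\tau)=\max_{k\le M}\|V_\tau\|_{k,t}$. The weight $1+\operatorname{diam}/t$ is submultiplicative, and $\sum_j(1+|j|/t)|\dot C_\tau(j)|\le C\tau^{-\alpha}$ for $\tau\le t$. Summing over the indices gives
\[ N(\tau)\le N+C_M\int_{t_0}^\tau N(v)^2v^{-\alpha}\,dv,\qquad\tau\le t, \]
and hence $N(t)\le2N$.
\end{proof}

Next we remove the cutoff $\vartheta$.

\begin{lemma}\label{l:cut}
If $u\ge h_r-9$ and $J\subseteq\Z_T$, then $V_\ell(u,\id_J)$ differs by a negligible amount from
\[ -\log\P\big[\tilde\psi+\tilde\sE u\ge0\text{ on }\textstyle\bigcup_{j\in J}[j,j+1]\big]. \]
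\end{lemma}
\begin{proof}
Let $\mu$ be the law of $\varphi_\ell$ restricted to the event in the statement; it is log-concave by Pr\'ekopa's theorem. Let $\mu'$ be the law of $\varphi_\ell$ weighted by $e^{-V_{t_0}(u+\varphi_\ell,\id_J)}$. Its mass is $e^{-V_\ell(u,\id_J)}$, and $V_\ell\lesssim nT$. The two measures agree on $\cB=\{\|\varphi\|_\infty\le1\}$.

Put $\bar C=C_\ell-\mathrm{Id}$. By the Cameron--Martin formula, the mean of $e^{x\varphi_j}$ under the normalised $\mu'$ is at most
\[ \exp\big(x^2\bar C(0)/2+|x|\,\|V_\ell\|_{1,\ell}\|\bar C\|_1\big). \]
Here $\bar C(0)=O((\log r)^{-2})$ and $\|V_\ell\|_{1,\ell}\|\bar C\|_1\lesssim\kappa$. So the complement of $\frac12\cB$ carries a negligible proportion of $\mu'$. By Lemma \ref{l:loc}, the complement of $\cB$ carries a negligible proportion of $\mu$.
\end{proof}

\subsection{Locality of the Legendre transform}
Define
\[ U_t(m,a)=\max_\nu\big\{V_t(m-C_t\nu,a)-\tfrac12\langle\nu,C_t\nu\rangle\big\}. \]
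Since $\|V_t\|_{2,t}\|C_t\|_1\lesssim\kappa$, the problem is strictly concave. The maximiser is $\nu=-\nabla V_t(u,a)$, where $u=u(m,a)$ is the unique solution of
\begin{equation}\label{e:u}
u=m+C_t\nabla V_t(u,a).
\end{equation}
It follows that, for all $u$ and $\nu$,
\begin{equation}\label{e:dual}
V_t(u,a)\le\tfrac12\langle\nu,C_t\nu\rangle+U_t(u+C_t\nu,a),\quad\text{with equality at }\nu=-\nabla V_t(u,a).
\end{equation}
We define the function in Proposition \ref{p:lda} by $\sigma(h)=U_\ell(h\id,\id)/T$. With $v(h)=V_\ell(h\id,\id)/T$, we have $\sigma'(h)=v'(x)$ where $x=h+v'(x)$. So $\sigma^{(k)}\lesssim n$ for $k\le3$ by Lemma \ref{l:flow}, and $v=\sigma^\flat$ by \eqref{e:dual}.

\begin{lemma}\label{l:local}
For all $m\in\R^{\Z_T}$ and $J\subseteq\Z_T$,
\[ U_\ell(m,\id_J)-\sum_{j\in J}\sigma(m_j)\lesssim\kappa\,(\TV(m)+\TV(\id_J)). \]
\end{lemma}
\begin{proof}
Say that $F(m,a)$ has \emph{defect} at most $d$ if $F=\sum_jF_j$, where the $F_j$ are rotations of one another and $\sum_i|i|\sup|\partial_iF_0|\le d$. Since $\sum_j|m_{j+i}-m_j|\le|i|\TV(m)$, this implies
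\begin{equation}\label{e:defect}
\Big|F(m,a)-\frac1T\sum_jF(m_j\id,a_j\id)\Big|\le d\,(\TV(m)+\TV(a)).
\end{equation}
As $U_\ell(m,0)=0$, it suffices to show that $U_\ell$ has defect $\lesssim\kappa$.

Differentiating \eqref{e:u} and summing the Neumann series,
\begin{equation}\label{e:jac}
\sum_i(1+|i|/t)\sup|\partial_iu_0|\le2,
\end{equation}
where $\partial_i$ now stands for $\partial_{m_i}$ or $\partial_{a_i}$. At the initial scale, the envelope theorem gives
\[ U_{t_0}(m,a)=\sum_ja_j\int_0^1(\partial_{a_j}V_{t_0})\big(u(m,za),za\big)\,dz . \]
So $U_{t_0}$ has defect $\lesssim t_0n\lesssim n$. For $t>t_0$ we use the envelope theorem and \eqref{e:pol}. The terms quadratic in $\nu$ cancel, leaving
\[ \partial_tU_t(m,a)=\frac12\sum_j\sum_i\dot C_t(i-j)\,(\partial_{u_i}\partial_{u_j}V_t)\big(u(m,a),a\big). \]
By \eqref{e:jac} this has defect at most $C\|\dot C_t\|_\infty\,t\,\|V_t\|_{3,t}\lesssim nt^{-\alpha}$. Integrating over $t\le\ell$ gives $\kappa$.
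\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lda}]
Let $\Theta=1+\TV(\phi)$. If $I$ is an interval, extend $\phi$ to $\T$ with the same range and at most twice the variation. Let $u_j^+$ be the supremum of $\phi$ on $[j-b,j+b]$ plus $1/T$, and $u_j^-$ the infimum minus $1/T$. Let $J^+$ index the cells $[j,j+1]$ contained in $I$, and $J^-$ those meeting $I$. By \eqref{e:couple} and Lemma \ref{l:cut}, up to negligible errors
\[ V_\ell(u^+,\id_{J^+})\le W(\phi)\le V_\ell(u^-,\id_{J^-}). \]
Let $(u,J)$ be either pair. Then $\TV(u)\lesssim\Theta$ and $\int_\T|u_{\lfloor x\rfloor}-\phi(x)|\,dx\lesssim\Theta$. It remains to compare $V_\ell(u,\id_J)$ with $\cW(\phi)$.

Call a sequence on $\Z_T$, or a function on $\T$, \emph{regular} if $\|\nu\|_\infty\lesssim n$ and $\TV(\nu)\lesssim n\Theta$. With $K_\ell$ periodised, set
\[ \Phi(\nu)=\tfrac12\langle\nu,C_\ell\nu\rangle+\sum_{j\in J}\sigma\big((u+C_\ell\nu)_j\big),\qquad\Psi(\nu)=\tfrac12\langle\nu,K_\ell\nu\rangle+\int_I\sigma(\phi+K_\ell\nu). \]
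A regular sequence satisfies $\TV(C_\ell\nu)\lesssim\Theta$. So by \eqref{e:dual} and Lemma \ref{l:local}, $V_\ell(u,\id_J)\le\Phi(\nu)$ up to an error $\lesssim\kappa\Theta$. Equality holds up to this error at $\nu=-\nabla V_\ell(u,\id_J)$, which is regular by rotation invariance and Lemma \ref{l:flow}.

Likewise $\Psi$ is minimised by the solution of $\nu=-\sigma'(\phi+K_\ell\nu)\id_I$. This is regular, because $\TV(\nu)\lesssim n\Theta+\kappa\TV(\nu)$. The minimum is $\cW(\phi)$, up to a negligible error from periodising $K_\ell$ when $I$ is an interval.

Every regular sequence is the restriction of a regular step function. It thus suffices to show that $\Psi(\nu)-\Phi(\nu|_{\Z_T})\lesssim n\Theta$ for every regular function $\nu$. With $\bar C=C_\ell-\mathrm{Id}$ we have
\[ K_\ell\nu(x)=K_{t_0}\nu(x)+\sum_j\bar C(j)\,(e*e*\nu)(x-j). \]
Both $K_{t_0}$ and $e*e$ have unit integral and first absolute moment $\lesssim1$, so they move $\nu$ by $\lesssim\TV(\nu)$ in $L^1$. Hence
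\[ \int_\T\big|K_\ell\nu(x)-(C_\ell\nu|_{\Z_T})_{\lfloor x\rfloor}\big|\,dx\lesssim\ell^{1-\alpha}\TV(\nu)\lesssim\Theta . \]
Since $\nu,\sigma,\sigma'\lesssim n$ and $\|K_\ell\nu\|_\infty\lesssim1$, the required bound follows.
\end{proof}

\section{Exact asymptotics}\label{s:main}

\subsection{Quadratic expansion}
Apply Proposition \ref{p:lda} on $\T$ with $\phi$ constant, so that $\cW(h)=T\sigma^\flat(h)$. Comparing with \eqref{e:fv2} for $t=\ell$ gives $\sigma^\flat-s^\flat\lesssim nr^{-\alpha/8}$ on $[h_r-8,\infty)$. By \eqref{e:inv} the same bound holds for $\sigma-s$ on $[h_r-7,\infty)$. We now use Proposition \ref{p:exp}(1), and interpolate with the bound on the third derivative. This yields a $c_1>0$, \emph{independent of $\eta$}, such that
\begin{equation}\label{e:close}
(\sigma-s_0)^{(k)}\lesssim nr^{-2c_1}\quad\text{on }[h_r-7,\infty),\qquad k\le2 .
\end{equation}
We may assume that $c_1\le\min(\alpha,1-\alpha)/10$. From now on we take $\eta\le c_1/10$.

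Let $\delta=\ell^{-\alpha/2}\log r$ and
\[ \cB=\{y:\|y\|_\infty\le\delta,\ \|y'\|_\infty\le\delta/\ell\}, \]
where the norms are taken over $\T$ or over $[0,2r]$ according to the case. We will consider SGPs $y$ with $\Var y^{(j)}(0)\le C\ell^{-\alpha-2j}$ for $j\le2$. For these, the event $y\notin\frac12\cB$ has negligible probability. By the Gaussian correlation inequality, this remains so if the law of $y$ is weighted by the exponential of a non-positive quadratic form.

For $w\ge0$ on $I$ let $A_w=w^{1/2}(1+w^{1/2}K_\ell w^{1/2})^{-1}w^{1/2}$, acting on $L^2(I)$. If $y$ has covariance $Q$, then
\begin{equation}\label{e:det}
\E\,e^{-\langle y,A_wy\rangle/2}=\bigg(\frac{\det(1+w^{1/2}(K_\ell+Q)w^{1/2})}{\det(1+w^{1/2}K_\ell w^{1/2})}\bigg)^{-1/2}.
\end{equation}

\begin{lemma}\label{l:quad}
Let $m:I\to[h_r-6,\infty)$ be continuous with $\TV(m)\lesssim1$, and let $w\ge0$ satisfy $w-\sigma''(m)\lesssim nr^{-c_1}$. Put $\nu=-\sigma'(m)\id_I$ and $\phi_*=m-K_\ell\nu$. Then, uniformly over $y\in\cB$,
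\[ W(\phi_*+y)=\tfrac12\langle\nu,K_\ell\nu\rangle+\int_I\sigma(m)-\langle\nu,y\rangle+\tfrac12\langle y,A_wy\rangle+O\big(\kappa r^{o(1)}+|I|r^{-1-c_1/2}\big). \]
\end{lemma}
\begin{proof}
We have $\|K_\ell\nu\|_\infty+\TV(K_\ell\nu)\lesssim\kappa$ and $\TV(y)\le|I|\delta/\ell$. So Proposition \ref{p:lda} allows us to replace $W$ by $\cW$. Substitute $K_\ell\nu+v$ for the variable in the definition of $\cW(\phi_*+y)$. We obtain the first three terms, plus
\[ \min_v\Big\{\tfrac12\|v\|_\ell^2+\int_I\big[\sigma(m+y+v)-\sigma(m)-\sigma'(m)(y+v)\big]\Big\}. \]
If the bracket is replaced by $\frac12w(y+v)^2$, the minimum is $\frac12\langle y,A_wy\rangle$. In both problems the Euler--Lagrange equation gives $\|v\|_\infty\lesssim\kappa(\delta+\|v\|_\infty)$, and so $\|v\|_\infty\le\delta$. The two minima therefore differ by $\lesssim|I|n\delta^2(r^{-c_1}+\delta)$. Finally $n\delta^2\lesssim r^{-1+\eta}$.
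\end{proof}

\subsection{Identification of the local cost}
For $h\ge h_r-7$ define
\[ \Lambda(h)=\frac1{4\pi}\int_\R\log\frac{1+s_0''(h)\rho(\lambda)}{1+s_0''(h)\rho_\ell(\lambda)}\,d\lambda . \]
The derivative of the integrand with respect to $s_0''(h)$ lies between $0$ and $\rho-\rho_\ell$. Hence
\begin{equation}\label{e:lam}
\Lambda,\ \Lambda'\lesssim nQ_\ell(0)\lesssim r^{-1+\eta}.
\end{equation}

\begin{proposition}\label{p:ident}
Uniformly over $h\ge h_r-4$, we have $s(h)=\sigma(h)+\Lambda(h)+O(r^{-1-c_1/2})$.
\end{proposition}
\begin{proof}
Let $L=T^{1/4}$ and $h\ge h_r-5$. The periodised SGP with covariance $K_L$ is $X=\psi+y$, where $y$ is independent of $\psi$ and has spectral density $\rho_L-\rho_\ell$. Thus $\P[X\ge-h]=\E\,e^{-W(h+y)}$. The process $y$ is a trigonometric polynomial with $\int_\T y=0$.

Weight the law of $y$ by $e^{-W(h+y)}$ and normalise. The resulting measure is rotation invariant, and hence centred, and it has a log-concave density with respect to the law of $y$. The gauge of $\cB$ has Gaussian mean $O((\log r)^{-1/2})$. By Harg\'e's inequality, the weighted measure gives mass at least $1/2$ to $\cB$.

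Apply Lemma \ref{l:quad} with the constant $m$ that solves $m+\sigma'(m)=h$, and with $w=s_0''(h)$. Then $\phi_*=h$ and $\langle\nu,y\rangle=0$, and the first two terms add up to $T\sigma^\flat(h)$. By \eqref{e:det},
\[ -\frac1T\log\P[X\ge-h]=\sigma^\flat(h)+\frac1{2T}\sum_{\lambda\in2\pi\Z/T}\log\frac{1+w\rho_L(\lambda)}{1+w\rho_\ell(\lambda)}+O(r^{-1-c_1/2}). \]
Replacing the sum by an integral costs $O(L/T)$, and replacing $\rho_L$ by $\rho$ costs $O(L^{-\alpha})$. By \eqref{e:fv2} with $t=L$, the left-hand side is $s^\flat(h)+O(r^{-2})$. So $s^\flat=\sigma^\flat+\Lambda+O(r^{-1-c_1/2})$ on $[h_r-5,\infty)$. We conclude by \eqref{e:inv} and \eqref{e:lam}, since the maximisers in \eqref{e:inv} for $s$ and for $\sigma$ are both $\lesssim n$.
\end{proof}

\subsection{Proof of the main results}
Let $I=[0,r]$ and $w=w_r$. By \eqref{e:close} we can take $m$ and $\nu$ as in Lemma \ref{l:stab}. Then Lemma \ref{l:quad} applies, with $\phi_*=Q_\ell\nu$.

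\begin{proof}[Proof of \eqref{e:main}]
Write $f=\psi+\phi_*+y$, where $\phi_*+y$ is independent of $\psi$ and is centred with covariance $Q_\ell$. Let $\mu$ be the law of $y$ restricted to the event $\{f\ge0\text{ on }I\}$. It is log-concave and has mass $G(r)/2$. By the Cameron--Martin formula, its density with respect to the centred Gaussian law with covariance $Q_\ell$ is
\[ \exp\big(-\tfrac12\langle\nu,Q_\ell\nu\rangle-\langle\nu,y\rangle-W(\phi_*+y)\big). \]
By Lemma \ref{l:quad} the linear terms cancel on $\cB$, where the density becomes
\[ \exp\Big(-\tfrac12\|m\|_H^2-\int_I\sigma(m)-\tfrac12\langle y,A_wy\rangle+O(r^{-c})\Big). \]
Thus $\cB\setminus\frac12\cB$ carries a negligible proportion of $\mu(\cB)$, and $\mu(\cB)\ge e^{-r}$. By Lemma \ref{l:loc},
\begin{equation}\label{e:conc}
\mu(\cB^c)/\mu(\cB)\text{ is negligible.}
\end{equation}
Using \eqref{e:det} we obtain
\begin{equation}\label{e:pre}
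-\log\frac{G(r)}2=\tfrac12\|m\|_H^2+\int_I\sigma(m)+\frac12\log\frac{\det(1+w^{1/2}Kw^{1/2})}{\det(1+w^{1/2}K_\ell w^{1/2})}+O(r^{-c}).
\end{equation}
It remains to remove $\ell$ from this formula.

\smallskip
\emph{The determinant.} Extend $w$ by zero, so that $\|w\|_\infty+\TV(w)\lesssim n$ by Lemma \ref{l:stab}. The trace of $(wK_\ell)^k$ is the integral of
\[ w(x)w(x+y_1)\cdots w(x+y_1+\dots+y_{k-1})\prod_{i\le k}K_\ell(y_i) \]
over $x$ and over $y_1+\dots+y_k=0$. Replacing each factor $w$ by $w(x)$ gives $(2\pi)^{-1}\int w^k\int\rho_\ell^k$. The error is at most
\[ k^2\|w\|_\infty^{k-1}\TV(w)\,\|K_\ell\|_1^{k-1}\sup_y|yK_\ell(y)|\le k^2(\kappa r^{o(1)})^k . \]
Summing the logarithmic series,
\[ \frac12\log\det(1+w^{1/2}K_\ell w^{1/2})=\frac1{4\pi}\int_I\int_\R\log(1+w(x)\rho_\ell(\lambda))\,d\lambda\,dx+O(r^{-c}). \]
Consequently
\begin{equation}\label{e:D}
\frac12\log\frac{\det(1+w^{1/2}Kw^{1/2})}{\det(1+w^{1/2}K_\ell w^{1/2})}=\cD(r)+\int_I\Lambda(m_r)+O(r^{-c}).
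\end{equation}
By \eqref{e:lam} we may replace $m_r$ by $m$ in the last integral. Proposition \ref{p:ident} then turns \eqref{e:pre} into
\[ -\log(G(r)/2)=S+\cD(r)+O(r^{-c}),\qquad S:=\tfrac12\|m\|_H^2+\int_Is(m). \]

\emph{The variational term.} Clearly $\cS(r)\le S$. For the converse, bound $s'$ between its difference quotients of step $r^{-\alpha/2-c_1/4}$. By Proposition \ref{p:ident} and \eqref{e:lam}, this gives
\[ \Delta:=(s'(m)-\sigma'(m))\id_I\lesssim r^{\alpha/2-1-c_1/4}. \]
Let $z\in H$. Since $s$ is convex and $\langle m,z\rangle_H=-\int_I\sigma'(m)z$,
\[ \tfrac12\|m+z\|_H^2+\int_Is(m+z)\ge S+\tfrac12\|z\|_H^2+\langle\Delta,z\rangle\ge S-\tfrac12\langle\Delta,K\Delta\rangle . \]
As $\iint_{I^2}|K(x-y)|\,dx\,dy=O(r^{2-\alpha})$, the last term is $\lesssim r^{-c_1/2}$. So $S=\cS(r)+O(r^{-c})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exp}(2)]
We have $S=\int_I[s(m)-\frac12m\sigma'(m)]$ and $\cS_0(r)=\int_I[s_0(m_r)-\frac12m_rs_0'(m_r)]$. By \eqref{e:close}, Lemma \ref{l:stab} and Proposition \ref{p:exp}(1), these differ by $O(r^{\alpha-c})$. The left-hand side of \eqref{e:D} lies between $0$ and $Q_\ell(0)\int w\lesssim r^\eta$. So $\cD(r)\lesssim r^\eta$ by \eqref{e:lam}. Since $\cD$ does not depend on $\eta$, which can be arbitrarily small, $|\cD(r)|\le r^{o(1)}$.
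\end{proof}

\begin{proof}[Proof of \eqref{e:ratio}]
Fix $x\ge0$ and put $d=x/\omega(r)$, so that $d\le1/n$ for large $r$. Let $\bar W$ and $\bar\cW$ be the functionals of Section \ref{s:lda} for the interval $[0,r+d]$. The ratio $G(r+d)/G(r)$ is the average, under the normalised measure $\mu$, of
\[ \exp\big(-(\bar W-W)(\phi_*+y)\big)\le1 . \]
By \eqref{e:conc} we may restrict to $y\in\cB$. Put $\phi=\phi_*+y$. Since $\phi_*'\lesssim n\ell^{-\alpha}$, Proposition \ref{p:lda} applies on both intervals with error $o(1)$.

Let $v$ and $\bar v$ be the minimisers for $\cW(\phi)$ and $\bar\cW(\phi)$. Using each as a trial function for the other problem,
\[ \int_r^{r+d}\sigma(\phi+\bar v)\le\bar\cW(\phi)-\cW(\phi)\le\int_r^{r+d}\sigma(\phi+v). \]
As in Lemma \ref{l:quad}, $\phi+v=m+O(\delta)$ on $[0,2r]$. Subtracting the Euler--Lagrange equations gives $\|\bar v-v\|_\infty\lesssim n(1+d)^{1-\alpha}\lesssim n^\alpha$. Since $\|K(\cdot+z)-K\|_1\le C(1+z)^{1-\alpha}$ for $z\ge0$, the function $m$ also varies by $\lesssim n^\alpha$ on $[r,r+d]$. Therefore both integrands equal $s_0(m_r(r))+O(nr^{-c})$, which is asymptotic to $\omega(r)$ by Proposition \ref{p:prof}. We conclude that
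\[ G(r+x/\omega(r))/G(r)\to e^{-x}. \]
By monotonicity the convergence is locally uniform in $x\ge0$. It extends to $x<0$ because $\omega(r+x/\omega(r))\sim\omega(r)$. Finally $G$ is convex and differentiable \cite[Lemma 2.7]{fm26}, so the derivatives in $x$ converge too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gumbel}]
Under (LR) and $K>0$, the process has a spectral density and $|K'|/K$ is bounded. So \cite[Theorem 1.2]{fm26} applies. It states that the points $(z_i/R,\theta(z_{i+1}-z_i)-\log R)$, $z_i\in[0,R]$, converge vaguely on $[0,1]\times(-\infty,\infty]$ to the Poisson process in the corollary.

By Theorem \ref{t:main} the condition on $a_R$ says that $\theta(a_R)=\log R+o(1)$; such $a_R$ exist because $\theta$ is continuous and unbounded. Proposition \ref{p:exp} gives $\zeta a_R^\alpha\log a_R\sim\log R$, and hence $\omega(a_R)\sim b_R$. By \eqref{e:ratio}, the non-decreasing functions $y\mapsto\theta(a_R+y/b_R)-\log R$ converge locally uniformly to the identity. The result follows.
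\end{proof}

\subsection{A finite expansion of the wall free energy}
We finish by showing that, to the accuracy needed in Theorem \ref{t:main}, $s$ is determined by exceedance probabilities of a bounded number of unit intervals.

Let $\psi$ be the SGP on $\R$ with covariance $K_\ell$, and let $J=\lceil r^3\rceil$. Let $N_h$ be the number of integers $0\le j<J$ for which $\min_{[j,j+1]}\psi<-h$, and let $\mathfrak k_k(h)$ be its $k$th factorial cumulant. Put
\[ v_M(h)=\frac1J\sum_{k=1}^{M-1}\frac{(-1)^{k-1}}{k!}\,\mathfrak k_k(h). \]

\begin{proposition}\label{p:finite}
There is an $M$, independent of $r$, such that uniformly over $h\ge h_r-4$
\[ s(h)=\sup_{|x|\le1}\{v_M(h-x)-x^2/2\}+\Lambda(h)+O(r^{-1-c_1/2}). \]
\end{proposition}
\begin{proof}
By Proposition \ref{p:ident} and \eqref{e:inv}, it is enough to show that $\sigma^\flat=v_M+O(r^{-2})$ on $[h_r-5,\infty)$. Let $F(z)=V_\ell(h\id,z\id_{[0,J)})$. Writing $V_\ell=\sum_ja_j\int_0^1(\partial_{a_j}V_\ell)(u,za)\,dz$ shows that $V_\ell$ has defect $\lesssim n\ell$. So $F(1)=J\sigma^\flat(h)+O(r)$ by \eqref{e:defect}.

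We have $e^{-F(z)}=\E(1-z)^{\tilde N}$, where $\tilde N$ counts the events $E_j$, $0\le j<J$, evaluated at $u=h\id+\varphi_\ell$. The minimum of $\psi$ on a unit interval has a bounded density, by the Kac--Rice formula. The coupling \eqref{e:couple}, taken on $[0,J]$, therefore makes $\tilde N=N_h$ outside an event of negligible probability. Hence the Taylor polynomial of $F$ at $0$ of degree $M-1$, evaluated at $1$, is $Jv_M(h)$ up to a negligible error.

It remains to bound $F^{(M)}$. The average of $\tilde g+\tilde\sE\xi$ over $k\le M$ points in distinct cells has variance at most $Ck^{-\alpha}$, by \eqref{e:ker}. By the Borell--TIS inequality, $k$ distinct events $E_j$ occur together with probability $O(r^{-ck^\alpha})$, where $c$ does not depend on $M$. The weights in Lemma \ref{l:cluster} are multilinear in $a$, and $k$ derivatives in $a$ force $k$ such events. Let $\eps=c\eta M^{\alpha-1}/2$, and replace each $\partial_{a_j}$ by $r^\eps\partial_{a_j}$. By H\"older's inequality \eqref{e:weight} still holds for derivatives of order at most $M$, now with $n^{1-\eta/2}$ in place of $n$. Since $n^{1-\eta/2}\ell^{1-\alpha}=\kappa^{1/2}$, the proofs of Lemmas \ref{l:cluster} and \ref{l:flow} apply to the rescaled derivatives. They give
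\[ \sup_{[0,1]}|F^{(M)}|\le Jr^{-\eps M}=Jr^{-c\eta M^\alpha/2}, \]
which is at most $Jr^{-2}$ when $M$ is large.
\end{proof}

\end{document}
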